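\documentclass[reqno]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\pp{\partial}
\def\na{\nabla}
\def\R{{\mathbf R}}

\begin{document}

\title[A short proof of the Cao--Wu criteria]{A short proof of the two regularity criteria of Cao and Wu for the 3D MHD equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cao and Wu showed that a solution of the 3D incompressible MHD equations stays regular if one directional derivative of the velocity, or of the pressure, is sufficiently integrable. We deduce both criteria, in larger ranges of exponents and with all endpoints, from one elementary inequality that has no parameters. No other regularity criterion is used.
\end{abstract}

\maketitle

\section{Introduction}

We study conditions that rule out blow-up for the incompressible magnetohydrodynamic (MHD) system in $\R^3$,
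\begin{align}
& u_t+u\cdot\na u=\Delta u-\na p+b\cdot\na b, \label{eq-u}\\
& b_t+u\cdot\na b=\Delta b+b\cdot\na u, \label{eq-b}\\
& \na\cdot u=\na\cdot b=0, \qquad (u,b)|_{t=0}=(u_0,b_0). \label{eq-div}
\end{align}
The unknowns are the velocity $u$, the magnetic field $b$ and the pressure $p$. As in \cite{CW}, both diffusion coefficients equal one.

He and Xin \cite{HX} and Zhou \cite{Zhou} found that regularity follows from hypotheses of Serrin type on $u$, with nothing assumed about $b$. Cao and Wu \cite[Theorems 2.1 and 3.1]{CW} then gave two criteria that involve a derivative in a single direction. They state that the solution is regular up to time $T$ if
\begin{equation}\label{cw-u}
u_z\in L^\beta(0,T;L^\alpha),\qquad \alpha\ge 3,\quad \frac3\alpha+\frac2\beta\le 1,
\end{equation}
or if
\begin{equation}\label{cw-p}
p_z\in L^\beta(0,T;L^\alpha),\qquad \alpha\ge \frac{12}7,\quad \frac3\alpha+\frac2\beta\le \frac74.
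\end{equation}
For \eqref{cw-u} they estimate $(u_z,b_z)$ first and the full gradient afterwards. For \eqref{cw-p} they estimate $u\pm b$ in $L^4$, using a two-parameter anisotropic Sobolev inequality and a bound for $\na p$, and then quote a Serrin criterion. (In the arXiv version, the interpolation applied to $|u-b|^2$ in that estimate requires $\alpha\le4$.)

Both conditions have since been relaxed. For the velocity, see \cite{JZ1,LD,Yam,BWY}. The range $\alpha>2$, $2/\alpha+2/\beta\le1$ is contained in the recent work of Hu, Mei, Wu and Zhang \cite[Theorem 1.1]{HMWZ}. The proofs in \cite{Yam,BWY,HMWZ} again use two successive gradient estimates. For the pressure, Jia and Zhou \cite{JZ2} and Zhang, Li and Yu \cite{ZLY} raised $7/4$ to $2$ in certain ranges of $\alpha$. We have not been able to consult the texts of \cite{JZ1,JZ2,LD,ZLY}, and we claim no priority for the ranges below.

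The contribution of this paper is a short common proof of the two criteria. It works under either of the conditions
\begin{align}
& u_z\in L^\beta(0,T;L^\alpha),\qquad 2\le\alpha\le\infty,\quad \frac2\alpha+\frac2\beta\le 1, \label{con-u}\\
& p_z\in L^\beta(0,T;L^\alpha),\qquad \frac32\le\alpha\le\infty,\quad \frac3\alpha+\frac2\beta\le 2, \label{con-p}
\end{align}
where $1\le\beta\le\infty$. These contain \eqref{cw-u} and \eqref{cw-p} respectively. Our only anisotropic tool is the inequality
\begin{equation}\label{key}
\int |f|^2 g\le 2\,N(f)^{\frac12}\,\|\na g\|_1,
\qquad\text{where}\quad N(f)=\int |f|^3\,|f_z| \quad\text{and}\quad g\ge0,
\end{equation}
which is proved in a few lines in Appendix A. Section 2 shows that the solution is regular as long as $N(u)$ is integrable in time, and that \eqref{con-u} gives this integrability. Section 3 treats the pressure, where the main simplification is to estimate $w=u\pm b$ in $L^6$. The pressure term is then $\int p^2|w|^4$, which is the left side of \eqref{key}, and
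\[
\|\na |w|^4\|_1\le 4\,\|w\|_6^3\,\|\na w\|_2
\]
involves only the norm being estimated and the energy dissipation. The two criteria together thus need just two differential inequalities. There is no preliminary estimate for a partial gradient, no bound for $\na p$ and no division into cases.

Several ingredients are borrowed. Inequality \eqref{key} comes from Gagliardo's slicing argument \cite{Gag}. It is essentially one case of a trilinear inequality of Cao and Titi \cite{CT2} (the case $\gamma=4$ of \cite[Lemma 2.2]{Yam}), stopped before H\"older's inequality is applied to the two factors on the right. The integration by parts that isolates $u$ in Proposition \ref{prop-H1} goes back to \cite{HX,Zhou}. Lebesgue norm estimates combined with the Calder\'on--Zygmund inequality are the usual route to pressure criteria \cite{BG}, and we follow \cite{CW} in carrying them out for $u\pm b$. An $L^6$ estimate combined with vertical integration also appears in the work of Cao and Titi on the primitive equations \cite{CT1}.

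We write $U=(u,b)$, $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, and $\alpha'$ for the exponent conjugate to $\alpha$. Unmarked integrals are over $\R^3$. Constants $C$ depend at most on $\alpha$ and $\|U(0)\|_2$. We use the Sobolev inequality $\|f\|_6\le C\|\na f\|_2$ and the boundedness of the Riesz transforms $R_j$ on $L^q$ for $1<q<\infty$ \cite{Stein}.

We also use the classical local theory (see \cite{DL,ST}). Divergence-free data in $H^1$ generate a unique maximal strong solution $U\in C([0,T^*);H^1)$. It is smooth on $(0,T^*)$ with values in every $H^m$, and it lies in $C([0,T^*);H^3)$ if the data are in $H^3$. If $T^*<\infty$, then $\|\na U\|_2$ is unbounded on $[0,T^*)$. The solution satisfies
\begin{equation}\label{energy}
\|U(t)\|_2^2+2\int_0^t\|\na U\|_2^2\,d\tau=\|U(0)\|_2^2,
\end{equation}
and every Leray--Hopf weak solution with the same data agrees with it on $[0,T^*)$. Given $0<T<\infty$, we put
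\[
T_0=\min\{T,T^*\}.
\]
Conditions \eqref{con-u} and \eqref{con-p} are needed only on $(0,T_0)$. All computations take place on that interval, where the smoothness of $U$ justifies them.

\section{Regularity in terms of $u_z$}

\begin{theorem}\label{thm-u}
Let $u_0,b_0\in H^1$ be divergence free. If the solution of \eqref{eq-u}--\eqref{eq-div} satisfies \eqref{con-u}, then $T^*>T$. In particular, for data in $H^3$, condition \eqref{cw-u} implies that $(u,b)$ continues as an $H^3$ solution to $[0,T+\epsilon)$ for some $\epsilon>0$.
\end{theorem}

We check that $N(u)$ is integrable in time, and then that it controls the growth of $\|\na U\|_2$.

\subsection{A bound for $N(u)$} Here the equations enter only through \eqref{energy}.

\begin{proposition}\label{prop-N}
If \eqref{con-u} holds, then $N(u)\in L^1(0,T_0)$.
\end{proposition}

\begin{proof}
With $f=u$ and $g=|u|^4$, inequality \eqref{key} gives $\|u\|_6^6\le 8N(u)^{1/2}\|u\|_6^3\|\na u\|_2$, that is,
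\[
\|u\|_6^3\le 8\,N(u)^{\frac12}\,\|\na u\|_2 .
\]
Let $\theta=\frac12+\frac1\alpha\in[\frac12,1]$, so that $\frac1\alpha+\frac{3(1-\theta)}2+\frac{3\theta}6=1$. By H\"older's inequality and \eqref{energy},
\[
N(u)\le \|u_z\|_\alpha\,\|u\|_2^{3(1-\theta)}\,\|u\|_6^{3\theta}
\le C\,\|u_z\|_\alpha\,\|\na u\|_2^{\theta}\,N(u)^{\frac\theta2}.
\]
Since $N(u)$ is finite at each time,
\[
N(u)\le C\left(\|u_z\|_\alpha\,\|\na u\|_2^{\theta}\right)^{\frac2{2-\theta}}.
\]
The condition on the exponents in \eqref{con-u} says that $\frac1\beta+\frac\theta2\le\frac{2-\theta}2$. Hence the right side is integrable on $(0,T_0)$, by H\"older's inequality in time and \eqref{energy}.
\end{proof}

\subsection{A bound for $\|\na U\|_2$} The next statement serves for both criteria.

\begin{proposition}\label{prop-H1}
If $N(u)\in L^1(0,T_0)$, then $T^*>T$.
\end{proposition}

\begin{proof}
Apply $\pp_k$ to \eqref{eq-u} and \eqref{eq-b}, test with $\pp_ku$ and $\pp_kb$, and sum over $k$. Because $u$ and $b$ are divergence free, the pressure and the nonlinear terms containing second derivatives drop out. What remains is
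\begin{align*}
\frac12\frac{d}{dt}\|\na U\|_2^2+\|\na^2U\|_2^2
&=\sum_k\int(\pp_kb\cdot\na b-\pp_ku\cdot\na u)\cdot\pp_ku\\
&\quad+\sum_k\int(\pp_kb\cdot\na u-\pp_ku\cdot\na b)\cdot\pp_kb .
\end{align*}
Each term on the right is a product of three first derivatives, at least one of which is a derivative of $u$. Moving that derivative onto the other two factors, we bound the right side by
\[
C\int|u|\,|\na U|\,|\na^2U|\le\frac12\|\na^2U\|_2^2+C\int|u|^2|\na U|^2 .
\]
By \eqref{key} with $f=u$ and $g=|\na U|^2$, the last term is at most
\[
C\,N(u)^{\frac12}\,\|\na U\|_2\,\|\na^2U\|_2\le\frac12\|\na^2U\|_2^2+C\,N(u)\,\|\na U\|_2^2 .
\]
Therefore
\[
\frac{d}{dt}\|\na U\|_2^2\le C\,N(u)\,\|\na U\|_2^2 ,
\]
and Gronwall's inequality bounds $\|\na U\|_2$ on $[0,T_0)$. Thus $T_0\ne T^*$, which means that $T^*>T$.
\end{proof}

Propositions \ref{prop-N} and \ref{prop-H1} prove Theorem \ref{thm-u}.

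\section{Regularity in terms of $p_z$}

\begin{theorem}\label{thm-p}
Let $u_0,b_0\in H^1$ be divergence free. If the pressure in \eqref{eq-u}--\eqref{eq-div} satisfies \eqref{con-p}, then $T^*>T$. In particular, condition \eqref{cw-p} implies that $(u,b)\in C([0,T];H^1\cap L^4)$.
\end{theorem}

The second assertion follows from the first because $H^1\subset L^4$. For the first, note that $N(u)\le\|u\|_6^3\,\|\na u\|_2$. In view of \eqref{energy} and Proposition \ref{prop-H1}, it is enough to prove the following bound.

\begin{proposition}\label{prop-L6}
If \eqref{con-p} holds, then $w^\pm=u\pm b$ belong to $L^\infty(0,T_0;L^6)$.
\end{proposition}

\begin{proof}
The Els\"asser fields $w^\pm$ are divergence free and satisfy
\begin{equation}\label{els}
\pp_tw^\pm+w^\mp\cdot\na w^\pm=\Delta w^\pm-\na p,
\qquad p=\sum_{i,j}R_iR_j(w_i^-w_j^+).
\end{equation}
The formula for $p$ fixes the free additive function of time, which does not affect $p_z$. Let $w$ be either of $w^\pm$, and test its equation with $|w|^4w$. The transport term vanishes. Discarding the nonnegative term $\int|w|^2\,|\na|w|^2|^2$ on the left, we get
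\begin{align*}
\frac16\frac{d}{dt}\|w\|_6^6+\int|w|^4|\na w|^2
&\le\int p\,w\cdot\na|w|^4\\
&\le\frac12\int|w|^4|\na w|^2+8\int p^2|w|^4 .
\end{align*}
By \eqref{key} with $f=p$ and $g=|w|^4$,
\[
\int p^2|w|^4\le 8\,N(p)^{\frac12}\,\|w\|_6^3\,\|\na w\|_2 .
\]
Set $F=(|w^+|^3,|w^-|^3)$, so that $\|F\|_2^2=\|w^+\|_6^6+\|w^-\|_6^6$. Since $|\na|w|^3|\le3|w|^2|\na w|$, summing over the two signs gives
\begin{equation}\label{F}
\frac{d}{dt}\|F\|_2^2+\frac13\|\na F\|_2^2\le C\,N(p)^{\frac12}\,\|F\|_2\,\|\na U\|_2 .
\end{equation}

To bound $N(p)$, observe that $|w^+||w^-|\le|F|^{2/3}$ and $1\le\alpha'\le3$. We apply in turn H\"older's inequality, the formula for $p$ in \eqref{els}, and interpolation between $L^2$ and $L^6$. With $s=\frac3{2\alpha}\in[0,1]$, this yields
\[
N(p)\le\|p_z\|_\alpha\,\|p\|_{3\alpha'}^3
\le C\,\|p_z\|_\alpha\,\|F\|_{2\alpha'}^2
\le C\,\|p_z\|_\alpha\,\|F\|_2^{2-2s}\,\|\na F\|_2^{2s}.
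\]
The right side of \eqref{F} is thus at most $C\|p_z\|_\alpha^{1/2}\|\na U\|_2\|F\|_2^{2-s}\|\na F\|_2^{s}$, and Young's inequality leaves
\[
\frac{d}{dt}\|F\|_2^2\le C\left(\|p_z\|_\alpha^{\frac12}\,\|\na U\|_2\right)^{\frac2{2-s}}\|F\|_2^2 .
\]
The condition on the exponents in \eqref{con-p} says that $\frac1{2\beta}+\frac12\le\frac{2-s}2$. Hence the coefficient of $\|F\|_2^2$ is integrable on $(0,T_0)$, by H\"older's inequality in time and \eqref{energy}. Since $H^1\subset L^6$, the norm $\|F\|_2$ is finite and continuous at $t=0$, and Gronwall's inequality bounds it on $[0,T_0)$.
\end{proof}

\appendix

\section{}

It remains to prove \eqref{key}. Every function to which we applied it lies in $H^m$ for all $m$, and so is $C^1$ and tends to zero at infinity.

\begin{lemma}
Let $f:\R^3\to\R^n$ and $g:\R^3\to[0,\infty)$ be $C^1$ functions that tend to zero at infinity, with $N(f)$ and $\|\na g\|_1$ finite. Then
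\[
\int|f|^2g\le2\,N(f)^{\frac12}\,\|\na g\|_1 .
\]
\end{lemma}

\begin{proof}
Put $M(x,y)=\sup_z|f|^2$ and $G(x,y)=\int_\R g\,dz$. By the fundamental theorem of calculus,
\[
M^2\le4\int_\R|f|^3|f_z|\,dz,
\qquad
G^2\le\left(\int_{\R^2}|g_x|\,dx\,dz\right)\left(\int_{\R^2}|g_y|\,dy\,dz\right).
\]
In the last product, the first factor depends only on $y$ and the second only on $x$. Integration in $(x,y)$ therefore gives $\|M\|_{L^2(\R^2)}\le2N(f)^{1/2}$ and $\|G\|_{L^2(\R^2)}\le\|\na g\|_1$. Since $\int|f|^2g\le\int_{\R^2}MG\,dx\,dy$, the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\end{document}
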